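\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{remark}
\newtheorem{Rk}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\defeq}{\stackrel{\text{def.}}{=}}
\renewcommand{\phi}{\varphi}

\title{\normalsize\textbf{A SHORT PROOF OF THE CRITICAL ONE-ARM ESTIMATE FOR THE\\
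METRIC GAUSSIAN FREE FIELD IN LOW DIMENSIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Gaussian free field on the metric graph of a weighted graph with volume growth exponent $\alpha$ and Green's function exponent $\nu<\frac\alpha2$, such as $\Z^3$. Drewitz, Pr\'evost and Rodriguez proved that the critical cluster of a point reaches distance $R$ with probability of order $R^{-\frac\nu2}$. We give a short proof of their theorem, in the same generality. It rests on a single inequality of Simon--Lieb type, derived from the Markov property of the field, in which the random walk is penalized by the capacity of its own range. The argument uses no loop soup, isomorphism theorem, coarse-graining or heat kernel estimate.
\end{abstract}

\section{Introduction}\label{sec:intro}

The study of percolation for excursion sets of the Gaussian free field goes back to \cite{LS,BLM}. Lupu \cite{Lupu} showed that the problem becomes much more tractable once the field is extended continuously along the edges, so that clusters are surrounded by zeros of the field. Several critical exponents of this model are now known, even in dimension three. In particular, Drewitz, Pr\'evost and Rodriguez \cite{DPRlow} determined the tail of the radius of critical clusters, up to constants, on a large class of low-dimensional graphs. The purpose of this article is to give a simpler proof of their result.

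Let $\G=(G,\lambda)$ be an infinite, connected and locally finite graph with symmetric weights $\lambda_{x,y}\geq0$. We write $x\sim y$ if $\lambda_{x,y}>0$, and set $\lambda_x=\sum_y\lambda_{x,y}$. Under $P_x$, let $(Y_n)_{n\geq0}$ be the random walk started at $x$ with transition probabilities $\lambda_{y,z}/\lambda_y$. We assume that it is transient, with Green's function $g(x,y)=\lambda_y^{-1}\sum_{n\geq 0}P_x(Y_n=y)$. We fix a metric $d$ on $G$, not necessarily the graph distance, and put $B(x,R)=\{y\in G:d(x,y)\leq R\}$. For $B\subset G$, the set $\partial B$ consists of the vertices of $B$ with a neighbor outside $B$.

The metric graph $\tG$ has a cable of length $(2\lambda_{x,y})^{-1}$ in place of each edge $\{x,y\}$. It carries a diffusion $X$, whose successive steps between vertices form the walk $Y$, and whose Green's function extends $g$. Under $\P$, let $\phi$ be the Gaussian free field on $\tG$, that is, the continuous centered Gaussian field with covariance $g$. For $x\in G$ and $S\subset G$, define
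\[
\K_x\defeq\text{the connected component of $x$ in }\{y\in\tG:\phi_y\geq0\},\qquad \K_S\defeq\bigcup_{y\in S}\K_y,
\]
where $\K_x=\emptyset$ if $\phi_x<0$. We write $x\leftrightarrow S$ if $\K_x$ meets $S$, or equivalently if $x\in\K_S$. Given an arbitrary vertex $0$, the critical one-arm probability is
\[
\psi(R)\defeq\P\big(0\leftrightarrow\partial B(0,R)\big).
\]

The hypotheses on $\G$ are those of \cite{DPRlow}: for some constants $c,C\in(0,\infty)$,
\begin{align}
&\lambda_{x,y}/\lambda_x\geq c&&\text{for all }x\sim y,\tag{$p_0$}\label{p0}\\
&cR^\alpha\leq\lambda(B(x,R))\leq CR^\alpha&&\text{for all }x\in G,\ R\geq1,\tag{$V_\alpha$}\label{V}\\
&c\leq g(x,x)\leq C,\quad c\,d(x,y)^{-\nu}\leq g(x,y)\leq C\,d(x,y)^{-\nu}&&\text{for all }x\neq y\in G.\tag{$G_\nu$}\label{G}
\end{align}
They hold on $\Z^3$ with $\alpha=3$ and $\nu=1$. From now on $c,C$ are positive and finite constants that may change from line to line, and depend only on $\alpha$, $\nu$ and the constants in these three conditions. Numbered constants are fixed. Since $\lambda_x\geq g(x,x)^{-1}\geq c$, balls are finite. Moreover $g(x,y)\leq g(y,y)$, and by \eqref{p0} one has $g(x,y)\geq c\,g(y,y)$ if $x\sim y$. Thus \eqref{G} gives, for all $x,y\in G$,
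\begin{equation}\label{eq:basic}
c\,(d(x,y)\vee1)^{-\nu}\leq g(x,y)\leq C(d(x,y)\vee1)^{-\nu},\qquad\text{and}\qquad d(x,y)\leq C_1\text{ if }x\sim y.
\end{equation}

\begin{The}[{\cite[Theorem 1.1]{DPRlow}}]\label{T:main}
Assume \eqref{p0}, \eqref{V} and \eqref{G} with $0<\nu<\frac\alpha2$. Then, for all $R\geq1$,
\[
cR^{-\frac\nu2}\leq\psi(R)\leq CR^{-\frac\nu2}.
\]
\end{The}

Let us review earlier work. The lower bound is due to Ding and Wirth \cite{DW} on the lattice, and to \cite{DPRcrit} in general. The latter article also contains the upper bound for $\nu<1$, and \cite{DPRarm} obtains it up to logarithmic factors for $1\leq\nu\leq\frac\alpha2$. To our knowledge, \cite{DPRlow} has the only previous proof of Theorem~\ref{T:main} as stated. That proof extends Lupu's two-point formula by means of a Doob transform and the explicit law of the cluster capacity. It then uses the large loops of a loop soup as obstacles, controls them by coarse-graining, and runs a recursion over annuli whose widths involve iterated logarithms.

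On $\Z^3$, $\Z^4$ and $\Z^5$, Cai and Ding \cite{CD} independently proved the same estimate by a multi-scale analysis of harmonic averages. Recently, Gao \cite{Gao} treated all lattices $\Z^d$, $d\geq3$, and Rodriguez, Shi and Zhang \cite{RSZ} treated general graphs with $2\alpha\leq3\nu$. Both works show that a mass makes the one-arm probability contract between scales, and bound the cost of adding the mass by the relative entropy of a loop soup exploration.

\bigskip
We will prove a stronger form of the upper bound. It concerns the weighted connection probability
\begin{equation}\label{eq:deff}
f_S(x)\defeq\E[\phi_x;\,x\leftrightarrow S],\qquad x\in G,\ S\subset G\text{ finite},
\end{equation}
whose use we take from \cite{CD}; see also \cite{Gao}. Note that $\phi_x\geq0$ when $x\leftrightarrow S$.

\begin{The}\label{T:set}
Under the assumptions of Theorem~\ref{T:main}, for all finite non-empty $S\subset G$ and all $x\in G\setminus S$,
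\[
f_S(x)\leq C\,d(x,S)^{-\frac\nu2}.
\]
\end{The}

The idea is as follows. One can write $f_S(x)$ as an average over random walks that travel from $x$ to $S$ without touching $\K_S$. We enlarge the target $S$ by an independent set $\Ob$, made of a few random walk paths in $B(x,r)$. Connections from $x$ to $\Ob$ contribute at most $Cr^{-\nu/2}$. On the other hand, independent walks meet with positive probability when $\nu<\frac\alpha2$, so $\Ob$ stops a fixed fraction of the walks before they leave $B(x,r)$. Hence $f_S$ contracts by a fixed factor over distance $r$, up to an error $Cr^{-\nu/2}$, and it remains to take for $r$ a small multiple of $d(x,S)$. The details occupy Sections~\ref{sec:SL} and~\ref{sec:proof}. We first deduce Theorem~\ref{T:main}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $S=\partial B(0,R)$. For the upper bound we may assume $R\geq2C_1$, so that $d(0,S)\geq R-C_1\geq R/2$ by \eqref{eq:basic}. The field $\phi-\phi_0\,g(\cdot,0)/g(0,0)$ is independent of $\phi_0$, and $g\geq0$. Therefore
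\begin{equation}\label{eq:q}
q(t)\defeq\P(0\leftrightarrow S\,|\,\phi_0=t)\text{ is non-decreasing in }t.
\end{equation}
Non-decreasing functions of one real random variable are positively correlated, so
\[
c\,\psi(R)\leq\E[\phi_0^+]\,\E[q(\phi_0)]\leq\E[\phi_0^+q(\phi_0)]=f_S(0)\leq CR^{-\frac\nu2}
\]
by Theorem~\ref{T:set}. The lower bound is Lemma~\ref{L:lower} below, combined with \eqref{eq:capball}.
\end{proof}

In \cite{DPRlow}, Theorem~\ref{T:main} is derived from an estimate saying that long clusters rarely have small capacity (see Section~\ref{sec:SL} for the definition of $\capa$). We do not need this estimate, but we recover it at little extra cost.

\begin{Cor}\label{C:cap}
Under the assumptions of Theorem~\ref{T:main}, for all $R\geq1$ and $0<s\leq c$,
\[
\P\big(0\leftrightarrow\partial B(0,R),\ \capa(\K_0\cap B(0,R/2))\leq sR^\nu\big)\leq R^{-\frac\nu2}\exp\big(-cs^{-\frac1\nu}\big).
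\]
\end{Cor}

By monotonicity of the capacity, this contains \cite[Theorem 1.2]{DPRlow}, which involves the whole part of $\K_0$ lying on the cables of $B(0,R)$.

\bigskip
\noindent\textit{Note.} The introduction of \cite{Gao} also points to a shorter argument specific to $\Z^3$, given later in that paper. We have not examined that argument, and claim no priority for any step it may share with ours.

\section{An inequality of Simon--Lieb type}\label{sec:SL}

This section contains all the arguments that involve the free field. They apply to any transient weighted graph on which
\begin{equation}\label{eq:bounded}
\P\text{-a.s., }\K_x\cap G\text{ is finite for every }x\in G.
\end{equation}
Condition \eqref{G} implies \eqref{eq:bounded}, by \cite[Corollary 3.3(1) and Lemma 3.4(2)]{DPRcap}.

We begin with notation. For closed $U\subset\tG$, let $H_U$ be the hitting time of $U$ by $X$. The Green's function killed on $U$ is
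\begin{equation}\label{eq:killed}
g_U(y,z)=g(y,z)-E_y[g(X_{H_U},z);\,H_U<\infty],
\end{equation}
and it decreases as $U$ grows. For finite $A\subset G$, the equilibrium measure is given by $e_A(y)=\lambda_yP_y(Y_n\notin A\text{ for all }n\geq1)1_A(y)$. It is supported on $\partial A$, and its total mass is the capacity $\capa(A)$. Decomposing at the last visit to $A$ gives the first identity below, and the second follows from the first and the symmetry of $g$:
\begin{align}
&P_y(H_A<\infty)=\sum_zg(y,z)e_A(z)&&\text{for }y\in G,\label{eq:lastexit}\\
&\sum_ye_B(y)P_y(H_A<\infty)=\capa(A)&&\text{for finite }A\subset B\subset G.\label{eq:sweep}
\end{align}
In particular, $\capa$ is monotone. For finite $B\subset G$, we set
\[
T_B\defeq H_{G\setminus B},\qquad\Ra_B\defeq\{X_t:t<T_B\}\cap G.
\]
Thus $\Ra_B\subset B$ is the range of the walk before it first visits a vertex outside $B$.

Apart from \eqref{eq:bounded}, the only result we quote about $\phi$ is its strong Markov property; see \cite[Section 3]{Lupu}, \cite[Section 1]{Sz16} or \cite[Section 2]{DPRcap}. Let $L\subset\tG$ be a random compact set with finitely many components, such that $\{L\subset U\}\in\sigma(\phi_y:y\in U)$ for all open $U$. Then $L$ and $\phi|_L$ are measurable with respect to a $\sigma$-algebra $\F_L$ such that,
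\begin{equation}\label{eq:markov}
\text{given $\F_L$, $\phi$ is Gaussian with mean $y\mapsto E_y[\phi(X_{H_L});H_L<\infty]$ and covariance $g_L$.}
\end{equation}
We only use this for $L=S\cup\K_S$ with $S\subset G$ finite. This set is compact by \eqref{eq:bounded}, it has at most $|S|$ components, and one can decide whether it lies in $U$ by exploring from $S$ inside $U$. By continuity, $\phi$ vanishes on the topological boundary of $\K_S$.

Here is the key inequality. Recall $f_S$ from \eqref{eq:deff}.

\begin{Prop}\label{P:SL}
Assume \eqref{eq:bounded}. For all disjoint finite sets $S,B\subset G$, all $x\in B$ and $u>0$,
\begin{equation}\label{eq:SL1}
\E\big[\phi_x\,e^{-u\,\capa(\K_x\cap B)};\,x\leftrightarrow S\big]\leq E_x\big[e^{-u\,\capa(\Ra_B)}f_S(X_{T_B})\big],
\end{equation}
and consequently
\begin{equation}\label{eq:SL2}
f_S(x)\leq\sqrt{2u}+E_x\big[e^{-u\,\capa(\Ra_B)}f_S(X_{T_B})\big].
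\end{equation}
\end{Prop}

\begin{Rk}
\begin{enumerate}[label=\arabic*)]
\item (Related inequalities). Letting $u\downarrow0$ shows that $f_S$ is subharmonic outside $S$, in the spirit of the inequalities of Simon and Lieb \cite{Simon,Lieb}. An inequality of the same shape as \eqref{eq:SL2} is \cite[Proposition 1.3]{RSZ}. There the walk is penalized by its duration, and the error term is a triangle diagram. The authors of \cite{RSZ} suggest perturbing the level of the field instead of its mass, and note that this calls for a lower bound on the capacity of long clusters. The point of \eqref{eq:SL1} is that it trades the capacity of the cluster for that of a random walk.
\item (Obstacles). The idea of using pieces of random walk as obstacles when $\nu<\frac\alpha2$ comes from \cite{DPRarm,DPRlow}. In their treatment of the one-arm probability, the obstacles are loops of the model itself, and must be met many times along every path. Ours are independent of the field, and only their avoidance probabilities matter.
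\end{enumerate}
\end{Rk}

Proposition~\ref{P:SL} follows from two lemmas, which are proved afterwards. The first is a version of the harmonic average representation of Cai and Ding \cite{CD,CDqm}, which builds on \cite{LW}. With $t^-=\max(-t,0)$, let
\[
W_S(X)\defeq\phi(X_{H_S})^-\,1\{H_S<H_{\K_S}\}.
\]
This is a function of both $X$ and $\phi$, which we take to be independent.

\begin{Lem}\label{L:rep}
For all finite $S\subset G$ and $x\in G$, one has $f_S(x)=\E\otimes E_x[W_S(X)]$.
\end{Lem}

The second is a weighted form of the upper bound on the tail of the cluster capacity from \cite{DPRcap,DPRcrit}. A similar estimate is recorded in \cite{Gao}.

\begin{Lem}\label{L:cost}
For all finite $B\subset G$, $x\in B$ and $u>0$, one has $\E\big[\phi_x^+\big(1-e^{-u\,\capa(\K_x\cap B)}\big)\big]\leq\sqrt{2u}$.
\end{Lem}

\begin{proof}[Proof of Proposition~\ref{P:SL}]
Write $T=T_B$, and first fix a deterministic set $O\subset B$. We claim that
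\begin{equation}\label{eq:pointwise}
W_{S\cup O}(X)\leq W_O(X)+1\{\Ra_B\cap O=\emptyset\}\,W_S(X_{T+\cdot}).
\end{equation}
Indeed, suppose that the left-hand side is positive, so that $X$ reaches $S\cup O$ before touching $\K_S\cup\K_O$. If it reaches $O$ first, then $W_{S\cup O}(X)=W_O(X)$. Otherwise $T\leq H_S<H_O$, because $S\subset G\setminus B$. In that case $\Ra_B\cap O=\emptyset$ and $W_{S\cup O}(X)=W_S(X)=W_S(X_{T+\cdot})$. This proves the claim.

Take expectations in \eqref{eq:pointwise}, use the strong Markov property of $X$ at time $T$, and apply Lemma~\ref{L:rep} to each of the three terms. This gives
\begin{equation}\label{eq:obstacle}
\E[\phi_x;\,x\leftrightarrow S,\ \K_x\cap O=\emptyset]=f_{S\cup O}(x)-f_O(x)\leq E_x[f_S(X_T);\,\Ra_B\cap O=\emptyset].
\end{equation}

We now choose $O$ at random, independently of $\phi$ and $X$. Run a Poisson number, with mean $u\,\capa(B)$, of independent walks with initial law $e_B/\capa(B)$, and let $\Ob$ be the set of vertices of $B$ that they visit. (This is the trace on $B$ of Sznitman's random interlacements \cite{Sz10}.) By \eqref{eq:sweep}, the number of these walks that hit a given $A\subset B$ is Poisson with mean $u\,\capa(A)$. Hence $\Ob$ avoids $A$ with probability $e^{-u\,\capa(A)}$, and averaging \eqref{eq:obstacle} over $O=\Ob$ yields \eqref{eq:SL1}. Adding the bound of Lemma~\ref{L:cost} gives \eqref{eq:SL2}.
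\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:rep}]
Apply \eqref{eq:markov} with $L=S\cup\K_S$. If $x\in\K_S$, then $\E[\phi_x\,|\,\F_L]=\phi_x$ and $W_S(X)=0$ under $P_x$. If $x\notin\K_S$, the diffusion can enter $L$ in two ways. Either it does so at a boundary point of $\K_S$, where $\phi=0$, or $H_S<H_{\K_S}$ and it does so at a point of $S\setminus\K_S$, where $\phi<0$. In all cases,
\[
\E[\phi_x\,|\,\F_L]=\phi_x1\{x\in\K_S\}-E_x[W_S(X)].
\]
The left-hand side has mean zero, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:cost}]
We use a Cameron--Martin shift, as in \cite{DPRcrit}. Let $Z=\sum_ye_B(y)\phi_y$. By \eqref{eq:lastexit},
\begin{equation}\label{eq:Z}
\E[Z\phi_x]=1,\qquad\E[Z^2]=\capa(B).
\end{equation}
Apply \eqref{eq:markov} with $L=\{x\}\cup\K_x$, and let $A=\K_x\cap B$. On the event $\{\phi_x\geq0\}$ the field is non-negative on $L$, so $Z$ has non-negative conditional mean. Since $A\subset L$, its conditional variance is at most
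\[
\sum_{y,z}e_B(y)g_A(y,z)e_B(z)=\sum_ye_B(y)\big(1-P_y(H_A<\infty)\big)=\capa(B)-\capa(A),
\]
by \eqref{eq:killed}, \eqref{eq:lastexit} and \eqref{eq:sweep}. Set $a=\sqrt{2u}$ and $D=\exp(-aZ-u\,\capa(B))$. We have just shown that $\E[D\,|\,\F_L]\leq e^{-u\,\capa(A)}$ on $\{\phi_x\geq0\}$. By \eqref{eq:Z}, $D$ is a probability density, and tilting by $D$ shifts $\phi_x$ by $-a$. Therefore
\[
\E\big[\phi_x^+e^{-u\,\capa(A)}\big]\geq\E[\phi_x^+D]=\E[(\phi_x-a)^+]\geq\E[\phi_x^+]-a.\qedhere
\]
\end{proof}

The same variable $Z$ gives the known lower bound \cite{DW,DPRcrit}, which we include for completeness.

\begin{Lem}\label{L:lower}
For all finite $B\subset G$ and $x\in B$, one has $\P(x\leftrightarrow\partial B)\geq\frac1\pi\big(g(x,x)\,\capa(B)\big)^{-\frac12}$.
\end{Lem}

\begin{proof}
Keep $Z$ and $L$ as above. On the event $\{\phi_x\geq0,\ \K_x\cap\partial B=\emptyset\}$, the diffusion started in $\partial B$ can only enter $L$ at a zero of $\phi$. Since $e_B$ is supported on $\partial B$, the variable $Z$ is then conditionally centered Gaussian, so this event contributes nothing to $\E[\mathrm{sign}(Z);\,\phi_x\geq0]$. Hence
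\[
\P(x\leftrightarrow\partial B)\geq\E[\mathrm{sign}(Z);\,\phi_x\geq0]=\tfrac1\pi\arcsin\varrho\geq\tfrac\varrho\pi,
\]
where $\varrho=(g(x,x)\,\capa(B))^{-1/2}$ is the correlation of the Gaussian pair $(Z,\phi_x)$, by \eqref{eq:Z}.
\end{proof}

\section{Proofs of Theorem~\ref{T:set} and Corollary~\ref{C:cap}}\label{sec:proof}

From here on we assume \eqref{p0}, \eqref{V} and \eqref{G} with $0<\nu<\frac\alpha2$. If $x\in A\subset B(x,r)$ and $r\geq1$, then $1=\sum_zg(x,z)e_A(z)\geq cr^{-\nu}\capa(A)$ by \eqref{eq:lastexit} and \eqref{eq:basic}. Thus
\begin{equation}\label{eq:capball}
\capa(A)\leq Cr^\nu.
\end{equation}
The only remaining ingredient is that the range of the walk has capacity of this maximal order with positive probability. Estimates of this kind are classical; see for instance \cite[Lemma 4.4]{DPRgeom}. This is the only place where $\nu<\frac\alpha2$ is used.

\begin{Lem}\label{L:walk}
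There exist $c_1\in(0,1)$ and $r_0\geq1\vee2C_1$ such that, for all $x\in G$ and $r\geq r_0$,
\[
E_x\big[\exp\big(-r^{-\nu}\capa(\Ra_{B(x,r)})\big)\big]\leq1-c_1.
\]
\end{Lem}

We first show how the lemma implies the theorem.

\begin{proof}[Proof of Theorem~\ref{T:set}]
For $\rho>0$, let
\[
M(\rho)\defeq\rho^{\frac\nu2}\sup\{f_S(x):x\in G,\ d(x,S)\geq\rho\}.
\]
We must show that $M\leq C$. Fix $\eta\in(0,\frac12)$ so small that $\kappa\defeq(1-c_1)(1-2\eta)^{-\nu/2}<1$. Since $f_S(x)\leq\E[\phi_x^+]\leq C$, we have $M(\rho)\leq C$ for $\rho\leq r_0/\eta$.

Now let $\rho>r_0/\eta$ and $d(x,S)\geq\rho$. Set $r=\eta\rho$ and $B=B(x,r)$, which is disjoint from $S$. By \eqref{eq:basic} we have $d(x,X_{T_B})\leq r+C_1\leq2r$, whence $d(X_{T_B},S)\geq(1-2\eta)\rho$. So \eqref{eq:SL2} with $u=r^{-\nu}$, together with Lemma~\ref{L:walk}, gives
\[
M(\rho)\leq\sqrt2\,\eta^{-\frac\nu2}+\kappa\,M\big((1-2\eta)\rho\big).
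\]
Iterating until the argument is at most $r_0/\eta$, we obtain $M(\rho)\leq\sqrt2\,\eta^{-\nu/2}(1-\kappa)^{-1}+C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:walk}]
Write $B=B(x,r)$ and $\Ra=\Ra_B$. Let $\tau$ be the exit time of $Y$ from $B$, and let $I=\sum_{m,n<\tau}g(Y_m,Y_n)$. By \eqref{eq:lastexit} and the Cauchy--Schwarz inequality for the positive semi-definite kernel $g$,
\[
\tau=\sum_{n<\tau}\sum_zg(Y_n,z)e_{\Ra}(z)\leq\big(I\,\capa(\Ra)\big)^{\frac12},\qquad\text{and hence}\qquad E_x[\tau]^2\leq E_x[I]\,E_x[\capa(\Ra)].
\]

We bound $E_x[I]$ from above. Summing over dyadic shells with \eqref{V} and \eqref{eq:basic} gives $\sum_{z\in B(y,2r)}g(y,z)^p\lambda_z\leq Cr^{\alpha-p\nu}$ for $p\in\{1,2\}$ and $y\in G$, because $2\nu<\alpha$. By the Markov property,
\[
E_x[I]\leq2\sum_{y,z\in B}g(x,y)\lambda_y\,g(y,z)^2\lambda_z\leq Cr^{2\alpha-3\nu}.
\]

We bound $E_x[\tau]$ from below. If $\delta\leq\frac12$, $r\geq1/\delta$ and $y\in B(x,\delta r)$, then \eqref{eq:killed} and \eqref{eq:basic} give $g_{G\setminus B}(x,y)\geq c(\delta r)^{-\nu}-C(r/2)^{-\nu}$. Fix $\delta$ so small that this is at least $r^{-\nu}$, and let $r_0=\delta^{-1}\vee2C_1$. For $r\geq r_0$, \eqref{V} then yields
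\[
E_x[\tau]=\sum_{y\in B}g_{G\setminus B}(x,y)\lambda_y\geq cr^{\alpha-\nu}.
\]

Altogether, $V=r^{-\nu}\capa(\Ra)$ satisfies $E_x[V]\geq c$. Since $V\leq C$ by \eqref{eq:capball}, we have $1-e^{-V}\geq cV$, and the lemma follows.
\end{proof}

The proof of Theorem~\ref{T:main} is now complete. The corollary comes from using \eqref{eq:SL1} with a larger value of $u$.

\begin{proof}[Proof of Corollary~\ref{C:cap}]
Let $S=\partial B(0,R)$ and $B=B(0,R/2)$, and call $\mathcal A$ the event in the statement. On $\mathcal A$ we have $\capa(\K_0\cap B)\geq\capa(\{0\})=g(0,0)^{-1}$, so we may assume that $sR^\nu\geq c$. Set
\[
n=\lfloor\gamma s^{-\frac1\nu}\rfloor,\qquad r=\frac R{4n},\qquad u=nr^{-\nu}.
\]
Here $\gamma>0$ is a small constant, and $s$ is small enough that $n\geq1$. Since $r\geq c/\gamma$ and $usR^\nu\leq(4\gamma)^\nu n$, we can fix $\gamma$ so that $r\geq r_0$ and $usR^\nu\leq c_1n/2$. Then $R\geq8C_1$, so $B$ and $S$ are disjoint and $d(X_{T_B},S)\geq R/2-2C_1\geq R/4$ under $P_0$.

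Cut the walk into consecutive pieces, each ending when it leaves the ball of radius $r$ around its starting point. Each piece moves by at most $2r$, so the ranges $\Ra_1,\dots,\Ra_n$ of the first $n$ pieces (with the final step omitted) lie in $\Ra_B$. Thus $u\,\capa(\Ra_B)\geq\sum_{i=1}^nr^{-\nu}\capa(\Ra_i)$. Lemma~\ref{L:walk} and the strong Markov property give $E_0[e^{-u\,\capa(\Ra_B)}]\leq e^{-c_1n}$. By \eqref{eq:SL1} and Theorem~\ref{T:set},
\[
\E[\phi_0;\mathcal A]\leq e^{usR^\nu}\,e^{-c_1n}\,CR^{-\frac\nu2}\leq CR^{-\frac\nu2}e^{-c_1n/2}.
\]

It remains to remove the weight $\phi_0$. By \eqref{eq:q} we have $q(1)\,\P(\phi_0\geq1)\leq\psi(R)$, so $q(1)\leq CR^{-\nu/2}$ by Theorem~\ref{T:main}. Hence, for $t\in(0,1]$,
\[
\P(\mathcal A)\leq\P(0\leq\phi_0\leq t)\,q(1)+t^{-1}\E[\phi_0;\mathcal A]\leq CR^{-\frac\nu2}\big(t+t^{-1}e^{-c_1n/2}\big).
\]
Take $t=e^{-c_1n/4}$. For $s$ small enough, the constant $C$ is absorbed in the exponential.
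\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BLM} J.~Bricmont, J.~L. Lebowitz, and C.~Maes. Percolation in strongly correlated systems: the massless Gaussian field. \emph{J. Stat. Phys.}, 48:1249--1268, 1987.

\bibitem{CD} Z.~Cai and J.~Ding. One-arm probabilities for metric graph Gaussian free fields below and at the critical dimension. arXiv:2406.02397, 2024.

\bibitem{CDqm} Z.~Cai and J.~Ding. Quasi-multiplicativity and regularity for metric graph Gaussian free fields. arXiv:2412.05706, 2024.

\bibitem{DW} J.~Ding and M.~Wirth. Percolation for level-sets of Gaussian free fields on metric graphs. \emph{Ann. Probab.}, 48(3):1411--1435, 2020.

\bibitem{DPRgeom} A.~Drewitz, A.~Pr\'evost, and P.-F. Rodriguez. Geometry of Gaussian free field sign clusters and random interlacements. arXiv:1811.05970, 2018.

\bibitem{DPRcap} A.~Drewitz, A.~Pr\'evost, and P.-F. Rodriguez. Cluster capacity functionals and isomorphism theorems for Gaussian free fields. \emph{Probab. Theory Related Fields}, 183:255--313, 2022.

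\bibitem{DPRcrit} A.~Drewitz, A.~Pr\'evost, and P.-F. Rodriguez. Critical exponents for a percolation model on transient graphs. \emph{Invent. Math.}, 232:229--299, 2023.

\bibitem{DPRarm} A.~Drewitz, A.~Pr\'evost, and P.-F. Rodriguez. Arm exponent for the Gaussian free field on metric graphs in intermediate dimensions. arXiv:2312.10030, 2023.

\bibitem{DPRlow} A.~Drewitz, A.~Pr\'evost, and P.-F. Rodriguez. Critical one-arm probability for the metric Gaussian free field in low dimensions. \emph{Probab. Theory Related Fields}, 195:497--520, 2026. arXiv:2405.17417.

\bibitem{Gao} Y.~Gao. Critical one-arm probabilities for metric-graph loop soups in dimensions $d\geq3$. arXiv:2611.06298, 2026.

\bibitem{LS} J.~L. Lebowitz and H.~Saleur. Percolation in strongly correlated systems. \emph{Phys. A}, 138:194--205, 1986.

\bibitem{Lieb} E.~H. Lieb. A refinement of Simon's correlation inequality. \emph{Comm. Math. Phys.}, 77:127--135, 1980.

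\bibitem{Lupu} T.~Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.}, 44(3):2117--2146, 2016.

\bibitem{LW} T.~Lupu and W.~Werner. The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph. \emph{Probab. Theory Related Fields}, 171:775--818, 2018.

\bibitem{RSZ} P.-F. Rodriguez, J.~Shi, and W.~Zhang. On the one-arm probability for the metric graph Gaussian free field in high dimensions. arXiv:2611.05357, 2026.

\bibitem{Simon} B.~Simon. Correlation inequalities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.}, 77:111--126, 1980.

\bibitem{Sz10} A.-S. Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.}, 171:2039--2087, 2010.

\bibitem{Sz16} A.-S. Sznitman. Coupling and an application to level-set percolation of the Gaussian free field. \emph{Electron. J. Probab.}, 21, 2016. arXiv:1509.02251.

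\end{thebibliography}

\end{document}
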